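\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{7-dimensional 3-Sasakian homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact 3-Sasakian manifold carries a locally free action of $Sp(1)$,
which is either effective or factors through $SO(3)$. We prove that, in
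the first case, a 3-Sasakian manifold with the integral homology of
$S^7$ is the round sphere. No regularity and no further symmetry is
assumed. In particular no exotic 7-sphere has such a structure, although
all of them have Sasaki--Einstein metrics. For the cone over the manifold
this is a smoothness criterion of Mumford type. The case of $SO(3)$ is
left open.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about {\it 3-Sasakian homology spheres} of dimension 7.
These are Riemannian manifolds $(M,g)$ such that
\begin{itemize}
\item $M$ is closed, of dimension 7, and $H_*(M;\Z)\simeq H_*(S^7;\Z)$,
\item the cone $(\R_{>0}\times M,\ dt^2+t^2g)$ has a hyperk\"ahler
  structure.
\end{itemize}
The three Reeb vector fields generate a locally free action of $Sp(1)$
on $M$. We say that $M$ is {\it of $Sp(1)$ type} if this action is
effective, and {\it of $SO(3)$ type} if $-1$ acts trivially.

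In dimension 3 the corresponding manifolds are $S^3$, which is of
$Sp(1)$ type, and the Poincar\'e sphere, which is of $SO(3)$ type. They
are the links of a smooth surface point and of the singularity $E_8$.
By Mumford's theorem \cite{Mumford}, a normal surface point with simply
connected link is smooth. In higher dimensions Brieskorn's
singularities \cite{Brieskorn} have homotopy spheres as links, and
Boyer, Galicki and Koll\'ar \cite{BGK} used them to put Sasaki--Einstein
metrics on all homotopy 7-spheres. It is natural to ask whether a
homotopy 7-sphere can have a 3-Sasakian metric other than the round one.
Equivalently, one asks whether Mumford's theorem holds for
hyperk\"ahler cones of complex dimension 4. The vertices of such cones
are symplectic singularities in the sense of \cite{Beauville}; see
\cite{Odaka} for recent work in the converse direction.

We refer to \cite[Ch.~13]{BG} for the general theory, and recall only
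what bears on this question. Regular 3-Sasakian 7-manifolds are
classified, \cite{FK}, and the only homology sphere among them is the
round one. Without regularity there is no classification, and the second
Betti number can be arbitrary, \cite{BGMR}. The restrictions on Betti
numbers found in \cite{GS} say nothing about rational homology spheres.
Such examples exist: Grove, Wilking and Ziller \cite{GWZ} showed that
Hitchin's orbifolds \cite{Hitchin} give 2-connected 3-Sasakian manifolds
$P_k$ with $H^4(P_k;\Z)=\Z/k$, for every $k\geq1$. Thus the answer has
to depend on the torsion at all primes.

Our argument computes the volume of $M$ in two ways. In Section
\ref{prelim} we observe that $\Vol(S^7)/\Vol(M)$ is an integer, see
Lemma \ref{integer}. In Section \ref{singular} we use Smith theory to
describe the singular set of the Einstein orbifold $M/Sp(1)$. It
consists of real projective planes with pairwise coprime odd orders, and
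of at most one special point. In Section \ref{volume} we express the
volume in terms of these data, see Proposition \ref{formula}. This
combination of the Gauss--Bonnet and signature formulas is the one used
by Atiyah and LeBrun \cite{AL} for metrics with edge singularities. We
then restrict the planes using the positivity of their areas and the
Whitney--Massey theorem, which is recalled in the Appendix. The two
computations are compared in Section \ref{proof}.

The following theorem answers the question for manifolds of $Sp(1)$
type. We do not settle the case of $SO(3)$ type; the difficulty is
explained in Section \ref{examples}.

\begin{theorem}\label{main}
  Let $M$ be a closed 3-Sasakian 7-manifold of $Sp(1)$ type. If
  $H_*(M;\Z)\simeq H_*(S^7;\Z)$, then $M$ is isometric to the unit
  sphere. In particular, no exotic 7-sphere has a 3-Sasakian structure
  of $Sp(1)$ type.
\end{theorem}

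\section{Notation and preliminaries}\label{prelim}

Until the end of Section \ref{proof}, $M$ satisfies the assumptions of
Theorem \ref{main}. We write $G=Sp(1)\subset\bH$, with Lie algebra $\g$
and maximal torus $T=\{e^{i\theta}\}$. The subgroup of order $m$ in $T$
is denoted by $\mu_m$. For $m\geq3$ its normalizer in $G$ is
$N(T)=T\cup jT$. The isotropy group of $x\in M$ is $\Gamma_x\subset G$.
We set
$$v=\Vol(M)/\Vol(S^7).$$

\subsection{The quotient orbifold}
The following facts can be found in \cite[Ch.~13]{BG}. The metric $g$ is
Einstein, with $\mathrm{Ric}=6g$. The group $G$ acts by isometries and
its orbits are quotients of the unit sphere $S^3$. Let $\cH\subset TM$
be the orthogonal complement of the orbits, so that
$T_xM=\g\oplus\cH_x$. We orient $\cH$ so that the horizontal parts of
the differentials of the three contact forms are self-dual. They give a
$G$-equivariant conformal isomorphism $\Lambda^+\cH\simeq M\times\g$.
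The quotient $O=M/G$ is a compact oriented Einstein 4-orbifold, with
scalar curvature $s=48$ and $W^+=0$. Its underlying space is denoted by
$|O|$.

\begin{lemma}\label{isotropy}
  For $x\in M$ there exist a homomorphism $\rho:\Gamma_x\to Sp(1)$ and
  an oriented isometry $\cH_x\simeq\bH$ under which $\gamma\in\Gamma_x$
  acts by $q\mapsto\gamma\, q\,\rho(\gamma)^{-1}$. This action is
  faithful. In particular, if $-1\in\Gamma_x$ then $\rho(-1)=1$.
\end{lemma}

\begin{proof}
  The group $Spin(4)=Sp(1)\times Sp(1)$ acts on $\Lambda^+\bH$ by the
  adjoint representation of its first factor. Since $\Gamma_x$ acts on
  $\Lambda^+\cH_x\simeq\g$ by the adjoint representation, we can choose
  the isometry so that every $\gamma$ has a unique lift to $Spin(4)$ of
  the form $(\gamma,\rho(\gamma))$. By uniqueness $\rho$ is a
  homomorphism. If $\gamma$ acts trivially on $\cH_x$ then it acts
  trivially on $\g$, hence on $T_xM$, hence on $M$. So $\gamma=1$.
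\end{proof}

If $\gamma=e^{i\theta}$ and $\rho(\gamma)=e^{i\varphi}$, then in the
coordinates $q=z+wj$ the action is
\begin{equation}\label{angles}
  (z,w)\longmapsto(e^{i(\theta-\varphi)}z,\ e^{i(\theta+\varphi)}w).
\end{equation}
By the lemma a general orbit is free, so $v=\Vol(O)/\Vol(S^4(1/2))$.

\subsection{Characteristic numbers}
Let $\chi_\orb$ and $\tau_\orb$ be the integrals over $O$ of the Euler
form and of the signature form. Since $O$ is Einstein and $W^+=0$,
$$\chi_\orb=\frac1{8\pi^2}\int_O\Big(\frac{s^2}{24}+|W^-|^2\Big),
\qquad \tau_\orb=-\frac1{12\pi^2}\int_O|W^-|^2 .$$
Comparing with $S^4(1/2)$ we get
\begin{equation}\label{HT}
  2\chi_\orb+3\tau_\orb=4v,\qquad\chi_\orb>0 .
\end{equation}

We need the theorems of Satake \cite{Satake} and Kawasaki
\cite{Kawasaki} in the following situation. Suppose that the singular
set of $O$ is the union of a finite set $S$ and of surfaces $\Sigma_i$,
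and that along $\Sigma_i\setminus S$ the local group is a group of
rotations of order $m_i$. In the orbifold charts $\Sigma_i$ is totally
geodesic. For an oriented orthonormal frame with $e_1,e_2$ tangent to
$\Sigma_i$ we put
$$K=\langle R(e_1,e_2)e_2,e_1\rangle,\quad
K^\perp=\langle R(e_1,e_2)e_4,e_3\rangle,\quad
\nu_i=\frac1{2\pi}\int_{\Sigma_i}K^\perp\,dA .$$
No orientation of $\Sigma_i$ is needed here. The two theorems read
\begin{align}
  \chi(|O|)&=\chi_\orb+\sum_i\Big(1-\frac1{m_i}\Big)
  \chi(\Sigma_i\setminus S)
  +\sum_{x\in S}\Big(1-\frac1{|\Gamma_x|}\Big),\label{GB}\\
  \tau(|O|)&=\tau_\orb+\sum_i\frac{m_i^2-1}{3m_i}\,\nu_i
  -\sum_{x\in S}\frac1{|\Gamma_x|}\sum_\gamma
  \cot\frac{a_\gamma}2\cot\frac{b_\gamma}2 .\label{sign}
\end{align}
The last sum runs over the elements $\gamma\in\Gamma_x$ which fix no
non-zero vector of $\cH_x$, and $a_\gamma,b_\gamma$ are their rotation
angles.

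\subsection{Circle actions on homology spheres}
We recall Smith's theorem, \cite[Ch.~III]{Bredon}. If a finite $p$-group
acts smoothly on a closed manifold which is a $\Z/p$-homology sphere,
then its fixed set is empty or a $\Z/p$-homology sphere. In particular,
the fixed set is connected if it has a component of positive dimension.

The next lemma is a form of the relation between the homology of a
Seifert bundle and its Chern class, c.f.~\cite{MY}, \cite{Kollar}.

\begin{lemma}\label{integer}
  \begin{enumerate}
  \item The number $N=1/v$ is an integer.
  \item Let $p$ be an odd prime and let $F\subset M$ be a closed
    $T$-invariant submanifold which is a $\Z/p$-homology 3-sphere.
    Suppose that $\mu_m$ acts trivially on $F$ and that the isotropy
    groups of $T/\mu_m$ on $F$ have order prime to $p$. Then
    $\ord_pN\geq2\ord_pm$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $H^k(M;\Z)=0$ for $1\leq k\leq6$, the equivariant cohomology
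  group $H^6_T(M;\Z)$ is generated by $u^3$, where $u$ generates
  $H^2(BT;\Z)$. Let $\eta$ be the contact form whose Reeb flow is the
  action of $T$. Up to sign, $u$ is represented on the orbifold $M/T$ by
  $d\eta/2\pi$. The volume form of $M$ is $\pm\eta\wedge(d\eta)^3/48$
  and $\Vol(S^7)=(2\pi)^4/48$. Hence $\int_{M/T}u^3=\pm v$, and the
  integral of any class in $H^6_T(M;\Z)$ lies in $v\Z$. The class dual
  to a free $T$-orbit has integral $\pm1$, which proves (1).

  In (2) the manifold $F$ is orientable, so it has a dual class
  $[F]\in H^4_T(M;\Z)$. The form $m\eta$ is a connection for the Seifert
  fibration of $F$ given by $T/\mu_m$. Therefore
  $\int_{M/T}u\,[F]=\pm e/m^2$, where $e$ is the Euler number of this
  fibration. If $\alpha_1,\dots,\alpha_l$ are the multiplicities of its
  exceptional fibers then $|H_1(F;\Z)|=|e|\,\alpha_1\cdots\alpha_l$.
  So $\ord_pe=0$, and the claim follows from $Ne/m^2\in\Z$.
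\end{proof}

\section{The singular set of the quotient}\label{singular}

\subsection{Fixed points of the center}
Let $M'\subset M$ be the fixed set of $-1\in G$. For an odd prime power
$q$ let $F_q\subset M$ be the fixed set of $\mu_q$. It is invariant
under $N(T)$. Its tangent space at $x$ is the sum of the Lie algebra of
$T$ and of the fixed subspace in $\cH_x$. The two angles in
\eqref{angles} cannot both vanish for a non-trivial element of odd
order. So, by Smith's theorem, a non-empty $F_q$ is connected and has
dimension 1 or 3.

\begin{proposition}\label{center}
  One of the following holds.
  \begin{itemize}
  \item[(A)] The set $M'$ is empty.
  \item[(I)] $M'$ is one orbit $G/\Gamma$, where $\Gamma$ is the binary
    icosahedral group, and $\rho$ is trivial.
  \item[(T)] $M'$ is one orbit $G/\Gamma$, where $\Gamma$ is the binary
    tetrahedral group, and the image of $\rho$ has order 3.
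  \end{itemize}
\end{proposition}

\begin{proof}
  At a point $x\in M'$ the element $-1$ acts on $\cH_x$ as
  $-\mathrm{Id}$, by Lemma \ref{isotropy}. So the components of $M'$ are
  orbits. By Smith's theorem a non-empty $M'$ is a single orbit
  $G/\Gamma$ and the abelianization of $\Gamma$ has odd order. As
  $-1\in\Gamma$, the list of finite subgroups of $Sp(1)$ leaves only the
  binary icosahedral and the binary tetrahedral group. The homomorphism
  $\rho$ factors through $A_5$ or $A_4$, respectively. The group $Sp(1)$
  has only one involution, so $\rho$ is trivial in the first case and
  factors through $\Z/3$ in the second.

  Suppose that $\Gamma$ is binary tetrahedral and $\rho$ is trivial. The
  orbifold $M'/T=S^2/A_4$ has two cone points of order 3, so $\mu_3$
  fixes two disjoint circles in $M'$. Along them $\mu_3$ fixes no
  non-zero vector of $\cH$. Hence both circles are components of $F_3$,
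  a contradiction.
\end{proof}

In the cases (I) and (T) we denote by $o\in O$ the image of $M'$. In the
case (I) the group $\Gamma$ acts freely on $\cH_x\setminus\{0\}$, so $o$
is an isolated singular point. In the case (T) the stabilizer of a
non-zero vector of $\cH_x$ does not contain $-1$, so it has order 1 or
3. By \eqref{angles}, each of the four subgroups of order 3 in $\Gamma$
fixes a plane. These planes are permuted transitively, and the
stabilizer of each is cyclic of order 6.

\subsection{Isotropy of odd order}

\begin{proposition}\label{planes}
  Apart from the point $o$, the singular set of $O$ is a union of
  surfaces $\Sigma_1,\dots,\Sigma_r$, with $r\geq0$, such that the
  following holds.
  \begin{enumerate}
  \item Each $\Sigma_i$ is homeomorphic to $\RP$. The local group at its
    general point is a group of rotations of odd order $m_i\geq3$, and
    the $m_i$ are pairwise coprime.
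  \item For every prime $p$ dividing $m_i$, the set $F_p$ has dimension
    3 and its image is $\Sigma_i$.
  \item At a singular point other than $o$ the orbifold is modelled on
    $\C\times(\C/\mu_{m_i})$ or, if the point is in
    $\Sigma_i\cap\Sigma_j$, on $(\C/\mu_{m_i})\times(\C/\mu_{m_j})$.
  \item In the case (I) no $\Sigma_i$ contains $o$ and all $m_i$ are
    prime to 15. In the case (T) exactly one $\Sigma_i$ contains $o$,
    and it has $m_i=3$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take $x\notin M'$ with $\Gamma_x\neq1$. The group $\Gamma_x$ has odd
  order, so it is cyclic. Moving $x$ in its orbit and changing the
  isometry in Lemma \ref{isotropy}, we may assume that $\Gamma_x=\mu_n$
  and that it acts diagonally, as in \eqref{angles}. Let $q>1$ be a
  prime power dividing $n$. If $\dim F_q=1$ then $F_q=Tx$, so $jx\in Tx$
  and $\Gamma_x$ meets $jT$. This is impossible, because every element
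  of $jT$ has square $-1$. Therefore $\dim F_q=3$, and $\mu_q$ fixes
  pointwise one of the two coordinate lines. Grouping the Sylow
  subgroups accordingly, we get $\mu_n=\mu_m\times\mu_{m'}$ with $m,m'$
  coprime, where $\mu_m$ acts only on the first coordinate and
  $\mu_{m'}$ only on the second.

  Thus, apart from $o$, the singular set is the union of the images
  $\Sigma(p)$ of those $F_p$, with $p$ an odd prime, which have
  dimension 3. Let $\mu_m$ be the kernel of the action of $T$ on such an
  $F_p$. By the local description, $m$ is odd and it is the order of the
  local group at a general point of $\Sigma(p)$. If a prime $p'$ divides
  $m$ then $F_p\subset F_{p'}$, and the two connected 3-manifolds
  coincide. So distinct surfaces have coprime orders. This proves (2),
  (3) and the second part of (1).

  The map $F_p/N(T)\to\Sigma(p)$ is bijective. Indeed, if $x$ and $hx$
  are in $F_p$, then $\mu_p$ and $h^{-1}\mu_ph$ are subgroups of
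  $\Gamma_x$. They are conjugate in $\Gamma_x$, which is cyclic or
  binary tetrahedral. So we can modify $h$ by an element of $\Gamma_x$
  to get $h\in N(T)$. Next, $F_p$ is a rational homology sphere, hence
  $F_p/T$ is homeomorphic to $S^2$. A fixed point of $j$ on it would
  give $x\in F_p$ such that $\Gamma_x$ meets $jT$. Then $x\in M'$, we
  are in the case (T), and an element of $\Gamma$ inverts $\mu_3$. This
  cannot happen, since $\mu_3$ maps isomorphically onto the
  abelianization of $\Gamma$. So $j$ acts freely and $\Sigma(p)$ is a
  projective plane.

  Finally, (4) follows from the description of $O$ near $o$. Note that
  in the case (I) the sets $F_3$ and $F_5$ meet $M'$ and have dimension
  1 there.
\end{proof}

From now on we write $\beta_i=1/m_i$, and for $i\neq j$ we denote by
$n_{ij}$ the number of points of $\Sigma_i\cap\Sigma_j$.

\subsection{The underlying space}

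\begin{lemma}\label{homology}
  We have $\chi(|O|)=2$ and $\tau(|O|)=0$. In the cases (A) and (I) a
  neighborhood of $\bigcup_i\Sigma_i$ in $|O|$ embeds in a closed
  oriented PL 4-manifold $X$ which is a $\Z/2$-homology sphere. The
  surfaces $\Sigma_i$ are locally flat in $X$ and meet transversally.
\end{lemma}

\begin{proof}
  Let $\Omega\subset|O|$ be a compact subpolyhedron with preimage
  $M_\Omega\subset M$. Take a field of coefficients in which the orders
  of the isotropy groups over $\Omega$ are invertible. Then
  $H^*(\Omega)=H^*_G(M_\Omega)$ and we have the Gysin sequence
  $$H^{k-4}(\Omega)\to H^k(\Omega)\to H^k(M_\Omega)\to
  H^{k-3}(\Omega)\to H^{k+1}(\Omega).$$
  If $H^k(M_\Omega)=0$ for $k=1,2,6$, it gives $H^k(\Omega)=0$ for
  $k=1,2,3$. For $\Omega=|O|$ and rational coefficients this proves the
  first claim.

  Now take coefficients in $\Z/2$. In the case (A) let $X=\Omega=|O|$.
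  In the case (I) let $\Omega$ be the complement of a small open ball
  around $o$. Then $M_\Omega$ is the complement of a tubular
  neighborhood of a homology 3-sphere, so it has the homology of $S^3$,
  by Alexander duality. Hence $\Omega$ is $\Z/2$-acyclic, its boundary
  is the Poincar\'e sphere, and we take for $X$ the double of $\Omega$.
  In both cases the statements about $X$ and $\Sigma_i$ follow from
  Proposition \ref{planes}(3), because $\C/\mu_m\simeq\C$.
\end{proof}

\section{The volume}\label{volume}

\subsection{A formula}

\begin{proposition}\label{formula}
  We have
  \begin{align}
    \chi_\orb&=2-\sum_i(1-\beta_i)
    +\sum_{i<j}n_{ij}(1-\beta_i)(1-\beta_j)-b,\label{chi}\\
    4v&=4-2\sum_i(1-\beta_i)+2\sum_{i<j}n_{ij}(1-\beta_i)(1-\beta_j)
    -\sum_i\frac{m_i^2-1}{m_i}\,\nu_i+c,\label{vol}
  \end{align}
  where the pair $(b,c)$ is equal to $(0,0)$ in the case (A), to
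  $(\frac{119}{120},\frac{121}{30})$ in the case (I), and to
  $(\frac7{24},\frac16)$ in the case (T).
\end{proposition}

\begin{proof}
  We apply \eqref{GB} and \eqref{sign}, taking for $S$ the intersection
  points of the $\Sigma_i$ together with $o$, and we use Lemma
  \ref{homology}. Recall that $\chi(\RP)=1$. A point of
  $\Sigma_i\cap\Sigma_j$ changes $\chi_\orb$ by
  $$(1-\beta_i)+(1-\beta_j)-(1-\beta_i\beta_j)=(1-\beta_i)(1-\beta_j).$$
  The point $o$ changes it by $-\frac{119}{120}$ in the case (I), and by
  $\frac23-\frac{23}{24}=-\frac7{24}$ in the case (T). This proves
  \eqref{chi}.

  Let $d_x=|\Gamma_x|^{-1}\sum_\gamma\cot(a_\gamma/2)\cot(b_\gamma/2)$.
  At a point of $\Sigma_i\cap\Sigma_j$ this sum has the factor
  $\sum_{0<k<m_i}\cot(\pi k/m_i)=0$. At $o$ we use \eqref{angles}.

  In the case (I) we have $\varphi=0$ and the summand is
  $\cot^2(\theta/2)$. Apart from $\pm1$, the group $\Gamma$ has 30
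  elements with $\theta=\pi/2$, then 20 elements for each of
  $\theta=\pi/3,\ 2\pi/3$, and 12 elements for each of $\theta=k\pi/5$,
  $1\leq k\leq4$. Since $\sum_{k=1}^4\cot^2(k\pi/10)=12$, we get
  $$d_o=\frac1{120}\Big(30+60+\frac{20}3+144\Big)=\frac{361}{180}.$$

  In the case (T) the elements of order 3 do not occur in the sum. The
  element $-1$ and the elements of order 6, for which
  $(\theta,\varphi)=(\pi/3,\pm2\pi/3)$, have a rotation angle equal to
  $\pi$ and contribute 0. The six elements of order 4 have
  $(\theta,\varphi)=(\pi/2,0)$ and contribute 1 each. So $d_o=1/4$.

  Now \eqref{HT} gives \eqref{vol}, with $c=3d_o-2b$.
\end{proof}

\subsection{Restrictions on the surfaces}

\begin{lemma}\label{surfaces}
  In the cases (A) and (I) all $n_{ij}$ are even,
  $\nu_i=2\varepsilon_i\beta_i$ with $\varepsilon_i=\pm1$, and for every
  $i$ we have
  \begin{equation}\label{area}
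    1-\sum_{j\neq i}n_{ij}(1-\beta_j)+2\varepsilon_i\beta_i>0 .
  \end{equation}
\end{lemma}

\begin{proof}
  Take $X$ as in Lemma \ref{homology}. Since $H_2(X;\Z/2)=0$, the
  numbers $n_{ij}$ are even. The normal bundle of $\Sigma_i$ in $X$ is
  the fiberwise quotient by $\mu_{m_i}$ of the normal bundle in the
  orbifold charts. It is an ordinary bundle also at the points of
  $\Sigma_i\cap\Sigma_j$, because there $\mu_{m_j}$ acts trivially on
  the fiber. So its twisted Euler number is $m_i\nu_i$, and this is
  $\pm2$ by Theorem \ref{WM}.

  Let $\mathcal R$ be the curvature operator of $O$. The form
  $\omega=e_1\wedge e_2+e_3\wedge e_4$ is self-dual. As $O$ is Einstein
  and $W^+=0$, we have $\mathcal R\omega=(s/12)\,\omega$. Therefore
  $$K+K^\perp=\langle\mathcal R\omega,\ e_1\wedge e_2\rangle=s/12>0.$$
  The surface $\Sigma_i$ is totally geodesic, so $K$ is its Gauss
  curvature. It is a projective plane with $n_{ij}$ cone points of order
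  $m_j$, for each $j\neq i$. Integrating over $\Sigma_i$ and using the
  Gauss--Bonnet formula we get \eqref{area}.
\end{proof}

Thus in the cases (A) and (I) the formula \eqref{vol} becomes
\begin{equation}\label{vol2}
  v=1+\sum_iw_i+\frac12\sum_{i<j}n_{ij}(1-\beta_i)(1-\beta_j)+\frac c4,
\end{equation}
where
$$w_i=\begin{cases}-1+\beta_i(1+\beta_i)/2&\text{if }\varepsilon_i=1,\\
\beta_i(1-\beta_i)/2&\text{if }\varepsilon_i=-1.\end{cases}$$

\begin{proposition}\label{disjoint}
  In the cases (A) and (I) the surfaces $\Sigma_i$ are pairwise
  disjoint.
\end{proposition}

\begin{proof}
  Suppose that $n_{12}>0$. If $n_{12}\geq4$ then the left side of
  \eqref{area}, for $i=1$, is at most $1-\frac83+\frac23<0$. So
  $n_{12}=2$, and \eqref{area} gives
  $$\beta_2+\varepsilon_1\beta_1>\tfrac12,\qquad
  \beta_1+\varepsilon_2\beta_2>\tfrac12 .$$
  The orders are odd and coprime, and $\frac13+\frac17<\frac12$. Hence
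  $\varepsilon_1=\varepsilon_2=1$ and $\{m_1,m_2\}=\{3,5\}$. In
  particular we are in the case (A), no other two surfaces meet, and
  $m_i\geq7$ for $i\geq3$. The formulas \eqref{chi} and \eqref{vol2} now
  read
  $$\chi_\orb=\frac85-\sum_{i\geq3}(1-\beta_i),\qquad
  v=-\frac{28}{225}+\sum_{i\geq3}w_i .$$
  Since $\chi_\orb>0$ and $2\cdot\frac67>\frac85$, we have $r\leq3$. If
  $r=3$ then $w_3\leq\frac3{49}<\frac{28}{225}$. So $v<0$ in any case,
  which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We go through the three cases of Proposition \ref{center}. Recall that
$v=1/N$ for a positive integer $N$, so that $0<v\leq1$.

\subsection{The case (A)}
By Proposition \ref{disjoint} and \eqref{chi} we have
$\sum_i(1-\beta_i)<2$. Each summand is at least $\frac23$, so $r\leq2$.
Suppose that $r\geq1$. If all $\varepsilon_i$ are $-1$ then \eqref{vol2}
gives $v>1$. If $r=2$ and $\varepsilon_1=\varepsilon_2=1$ then
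$v\leq-1+\frac29+\frac3{25}<0$. So, after renumbering, either
$$v=\frac{k_1}{m_1^2}\qquad\text{or}\qquad
v=\frac{k_1}{m_1^2}+\frac{k_2}{m_2^2}
=\frac{k_1m_2^2+k_2m_1^2}{m_1^2m_2^2},$$
where $k_1=(m_1+1)/2$ and $k_2=(m_2-1)/2$. The integer $k_i$ is prime to
$m_i$, and $m_1$ is prime to $m_2$. So both fractions are in lowest
terms. Their numerators are at least 2, which contradicts $v=1/N$.

Therefore $r=0$ and $v=1$. As $\mathrm{Ric}=6g$, the equality case of
Bishop's volume comparison shows that $M$ is the unit sphere.

\subsection{The case (I)}
The surfaces are disjoint, so \eqref{chi} gives
$\sum_i(1-\beta_i)<\frac{121}{120}$ and $r\leq1$. Since $w_i>-1$, the
formula \eqref{vol2} yields $v>\frac{121}{120}$. This contradicts
$v\leq1$.

\subsection{The case (T)}
Here the contradiction is a congruence. Put $P=m_1\cdots m_r$. This
number is odd and divisible by 3.

At a point of $\Sigma_i$, the subgroup of the local group preserving a
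branch of $\Sigma_i$ has order $m_i$, $m_im_j$ or 6, and it acts on the
normal plane by rotations. So the fiberwise quotient of the normal
bundle by $\mu_{2P}$ is an ordinary plane bundle on $\Sigma_i$. Its
twisted Euler number is $2P\nu_i$, hence $2P\nu_i\in\Z$.

Consider \eqref{vol}, with $c=\frac16$, and let $\Z_{(2)}$ be the ring
of rational numbers with odd denominator. The numbers $m_i-1$ are even
and the numbers $m_i^2-1$ are divisible by 8. So all terms on the right
side other than $c$ lie in $4\Z_{(2)}$, and
\begin{equation}\label{cong}
  8v\equiv\tfrac13\equiv3\pmod{8\Z_{(2)}}.
\end{equation}
In particular $\ord_2N=3$. For an odd prime $p$ the same formula shows
that $\ord_pN\leq2\ord_pP$.

On the other hand, let $p$ be a prime dividing $m_i$. The manifold $F_p$
is a $\Z/p$-homology 3-sphere on which $\mu_{m_i}$ acts trivially. The
isotropy groups of $T/\mu_{m_i}$ on it have order 1, 2 or $m_j$ with
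$j\neq i$, which is prime to $p$. By Lemma \ref{integer}(2) we get
$\ord_pN\geq2\ord_pP$.

It follows that $N=8P^2$. But then $8v=1/P^2\equiv1$ modulo
$8\Z_{(2)}$, contrary to \eqref{cong}. The theorem is proved. \qed

\medskip
We conclude with a restatement for cones. The cone over a compact
3-Sasakian 7-manifold, with its vertex added, is a normal affine
fourfold. The dilations and one Reeb flow generate an effective action
of $\C^*$ on it. The holomorphic symplectic form has weight 2 for this
action if the link is of $Sp(1)$ type, and weight 1 if it is of $SO(3)$
type.

\begin{corollary}
  Let $Y$ be a hyperk\"ahler cone of complex dimension 4 with smooth
  compact link, whose symplectic form has weight 2. If $Y$ is a
  topological manifold, or only an integral homology manifold, then $Y$
  is the flat space $\C^4$.
\end{corollary}

\begin{proof}
  The local homology of $Y$ at the vertex is the reduced homology of the
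  link, shifted by one. So Theorem \ref{main} applies to the link.
\end{proof}

\section{Examples and the remaining case}\label{examples}

\subsection{Hitchin's orbifolds}
\begin{example}
  The manifold $P_k$ of \cite{GWZ} is of $Sp(1)$ type. Its quotient is
  Hitchin's orbifold \cite{Hitchin}, that is $S^4$ with one singular
  projective plane of order $m=2k-1$. The computation of Section
  \ref{volume} applies to this orbifold and gives $v=k/(2k-1)^2$. The
  numerator is the order of $H^4(P_k;\Z)$. Thus the first of the two
  fractions in the case (A) does occur for 2-connected manifolds.

  Taking for $k$ a large prime, we see that in Theorem \ref{main} it is
  not enough to assume that $M$ is simply connected and a
  $\Z/p$-homology sphere for all $p$ in a given finite set.
\end{example}

\subsection{Manifolds of $SO(3)$ type}
The proof of Proposition \ref{planes} uses that an element of $jT$ has
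no fixed point outside $M'$. If $-1$ acts trivially this fails. A
subgroup of odd order may then fix just one circle, along which the
isotropy is dihedral. Its rotation angles are not determined by its
order, and \eqref{sign} acquires Dedekind sums which we are not able to
control. Moreover, the existence of the action alone is no obstruction,
since Oliver \cite{Oliver} constructed a smooth action of $SO(3)$ on
$S^7$ with finite isotropy groups. We do not know whether there exists a
3-Sasakian homology 7-sphere of $SO(3)$ type.

\section{Appendix}

\subsection{Projective planes in homology spheres}
The following theorem was conjectured by Whitney and proved by Massey
\cite{Massey} for $X=S^4$. We recall his argument, to make clear that it
uses only homology with coefficients in $\Z/2$.

\begin{theorem}\label{WM}
  Let $X$ be a closed oriented PL 4-manifold which is a $\Z/2$-homology
  sphere. Then the twisted normal Euler number $e$ of a locally flat PL
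  projective plane $\Sigma\subset X$ is $\pm2$.
\end{theorem}

\begin{proof}
  In dimension 4 the pair $(X,\Sigma)$ can be smoothed. The class of
  $\Sigma$ is zero modulo 2, so there is a double cover
  $\widehat X\to X$ branched along $\Sigma$. With coefficients in
  $\Z/2$, the transfer and the projection form an exact sequence of
  simplicial chain complexes
  $$0\to C_*(X,\Sigma)\to C_*(\widehat X)\to C_*(X)\to0 .$$
  As $\Sigma$ is connected and $H_1(X;\Z/2)=0$, we get
  $H_1(X,\Sigma;\Z/2)=0$ and then $H_1(\widehat X;\Z/2)=0$. Hence
  $b_1(\widehat X)=b_3(\widehat X)=0$. Since
  $\chi(\widehat X)=2\chi(X)-\chi(\Sigma)=3$, we have
  $b_2(\widehat X)=1$ and $\tau(\widehat X)=\pm1$. By the $G$-signature
  theorem \cite{AS}, $\tau(\widehat X)=2\tau(X)-e/2=-e/2$.
\end{proof}

\end{document}
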